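# Singular limits for $\Delta^2u=\rho^4e^u$ with up to $c\log(1/\rho)$ bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraket, Dammak, Ouni and Pacard constructed solutions of the four-dimensional Navier problem $\Delta^2u=\rho^4e^u$ with a fixed number $m$ of bubbles, located at a nondegenerate critical point of a function $W_m$. We prove that, simultaneously for all $m\le c\log(1/\rho)$, the solutions of mass close to $m$ are in bijection with the critical points of a $C^2$-small perturbation of $W_m$. Every solution has mass at most $C\log(1/\rho)$. In every non-contractible domain, all bubble numbers $m\le c\log(1/\rho)$ occur, so the largest possible number of bubbles has exact order $\log(1/\rho)$. If the second or third Betti number is nonzero, there are at least $c\log^2(1/\rho)$ solutions.

## 1. Introduction

Let $\Omega\subset\mathbb R^4$ be a bounded connected smooth domain, and let $V=e^h$ with $h\in C^\infty(\bar\Omega)$. We study classical solutions of
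$$\Delta^2u=\rho^4Ve^u\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Let $G$ be the Navier Green function, normalised by $\Delta^2G(\cdot,y)=64\pi^2\delta_y$. Put $R(x,y)=G(x,y)+8\log|x-y|$ and $d_x=\operatorname{dist}(x,\partial\Omega)$. We write
$$\varepsilon^4=\frac{\rho^4}{384},\qquad \lambda=\frac{\rho^4}{64\pi^2},\qquad \mu=\lambda e^{h+u},\qquad M(u)=\int_\Omega\mu .$$
Thus (1.1) says $u=G\mu:=\int G(\cdot,y)\mu(y)\,dy$.

Let $F_m(\Omega)$ be the space of $m$-tuples of distinct points of $\Omega$, with its action of the symmetric group $S_m$. On it define
$$W_m(\xi)=\sum_j\big(R(\xi_j,\xi_j)+2h(\xi_j)\big)+\sum_{i\ne j}G(\xi_i,\xi_j),$$
$$E_j(\xi)=R(\xi_j,\xi_j)+h(\xi_j)+\sum_{i:\,i\ne j}G(\xi_i,\xi_j),\qquad \delta_j=\varepsilon e^{E_j(\xi)/4}.$$

### Previous results

Wei [W] and Lin–Wei [LW] showed that blowing-up solutions *of bounded mass* concentrate at critical points of $W_m$.

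Baraket, Dammak, Ouni and Pacard [BDOP] proved a converse. Each nondegenerate critical point $\xi^*$ of $W_m$ gives solutions converging to $\sum_jG(\cdot,\xi_j^*)$, for $\rho$ below an unspecified threshold depending on $m$ and $\xi^*$.

Clapp, Muñoz and Musso [CMM] replaced nondegeneracy by a minimax condition, and allowed $C^2$ weights. If $H^q(\Omega;\mathbb K)\neq0$ for some $q\ge1$ and some field $\mathbb K$, they obtained an $m$-bubble solution for each fixed $m$ and $\rho<\rho_0(m)$. Lin, Wei and Wang [LWW] computed the degree of the associated mean field equation.

Local uniqueness for fixed $m$ is known for the planar analogue [BJLY] and, in a modulation neighbourhood, for a biharmonic Choquard analogue [CD]. All these results concern bounded mass.

### New results

Let $\mathcal S_{m,\rho}$ be the set of **all** solutions of (1.1) with $|M(u)-m|\le\frac12$.

**Theorem 1.** *There are $c_0,C_0,\rho_0>0$, depending only on $\Omega$ and $V$, such that the following holds for $0<\rho<\rho_0$.*

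*(a) Every solution satisfies $M(u)\le C_0\log(1/\rho)$. Exactly one solution satisfies $M(u)\le\frac12$.*

*(b) For every integer $1\le m\le c_0\log(1/\rho)$ there is an $S_m$-invariant function $W_{m,\rho}\in C^2(F_m(\Omega))$, equal to $W_m$ outside a compact set, with*
$$\|W_{m,\rho}-W_m\|_{C^2}\le\rho^{1/2},$$
*and there is a bijection $\xi\mapsto u_\xi$ from $\operatorname{Crit}(W_{m,\rho})/S_m$ onto $\mathcal S_{m,\rho}$.*

*(c) At these critical points, $d_{\xi_j}$ and $|\xi_i-\xi_j|$ $(i\neq j)$ are at least $1/(C_0m^2)$, and $|\log(\delta_j/\rho)|\le C_0m$. Moreover*
$$|M(u_\xi)-m|+\sup_{x\in\Omega}\Big|u_\xi(x)-\sum_{j}\Big(R(x,\xi_j)-4\log(\delta_j^2+|x-\xi_j|^2)\Big)\Big|\le\rho^{1/2}.$$

This gives the theorem of [BDOP] with a quantitative threshold and with uniqueness.

**Corollary 2.** *Let $\xi^*$ be a critical point of $W_m$ at which all eigenvalues of the Hessian have modulus at least $\sigma>0$. If*
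$$\rho<\min\{\rho_0,\ e^{-m/c_0},\ \sigma^5\},$$
*then exactly one solution $u_\xi\in\mathcal S_{m,\rho}$ has $|\xi-\xi^*|\le\rho^{1/4}$. As $\rho\to0$ it converges smoothly to $\sum_jG(\cdot,\xi_j^*)$ away from the points $\xi^*_j$. Any family of solutions with $\mu\rightharpoonup\sum_j\delta_{\xi_j^*}$ on $\bar\Omega$ coincides with it for small $\rho$.*

The next theorem needs no hypothesis on $W_m$. Let $\alpha(m)$ be the number of ones in the binary expansion of $m$.

**Theorem 3.** *Let $\rho<\rho_0$ and $1\le m\le c_0\log(1/\rho)$.*

*(a) If $\Omega$ is not contractible, then $\mathcal S_{m,\rho}\ne\emptyset$.*

*(b) If $H_q(\Omega;\mathbb Q)\ne0$ with $q\in\{2,3\}$, then*
$$\#\mathcal S_{m,\rho}\ge(q-1)(m-\alpha(m))+1 .$$
*In particular, (1.1) then has at least $c\log^2(1/\rho)$ solutions for small $\rho$.*

To my knowledge, the following points are new even for $V\equiv1$.

1. **Existence in the optimal range.** By Theorem 1(a), the range of $m$ in Theorem 3 is sharp up to the constant.

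2. **Quantisation and classification for unbounded mass.** This range is also sharp up to the constant. In a spherical shell with $V\equiv1$, the mountain pass theorem for radial functions gives a second radial solution. It does not have the form in Theorem 1(c), so its mass is comparable to $\log(1/\rho)$.

3. **Acyclic domains.** Even for fixed $m$, Theorem 3(a) covers domains that fail the hypothesis of [CMM]. For example, embed in $\mathbb R^4$ a homology 3-sphere with $\pi_1\ne1$, such as the boundary of Mazur's manifold [Ma]. Remove a 3-ball and thicken. The resulting domain is acyclic but not contractible.

4. **Multiplicity.** Theorem 3(b) gives a number of $m$-bubble solutions growing linearly in $m$, without any genericity assumption.

### Quoted facts

Besides standard elliptic theory and algebraic topology, we use three results. Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and
$$b(z)=\frac6{\pi^2}\langle z\rangle^{-8},\qquad Z_0=\frac{1-|z|^2}{1+|z|^2},\qquad Z_k=\frac{z_k}{1+|z|^2}\quad(1\le k\le4).$$
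Then $\int b=1$ and $\lambda=b(0)\varepsilon^4$.

* **(F1)** [GS] $G(x,y)\asymp\log(1+d_xd_y|x-y|^{-2})$. Also $|\Delta_xG(x,y)|\le Cd_y|x-y|^{-3}$, which is the classical bound for the Dirichlet Green function of $-\Delta$.
* **(F2)** [Li] If $\nu>0$ is integrable on $\mathbb R^4$, $\Delta^2\log\nu=64\pi^2\nu$ and $\log\nu=o(|z|^2)$, then $\nu=s^{-4}b((\cdot-p)/s)$ for some $p$ and $s>0$.
* **(F3)** [BDOP, Lemma 3.1] The bounded solutions of $\Delta^2\phi=64\pi^2b\phi$ on $\mathbb R^4$ are spanned by $Z_0,\dots,Z_4$.

Below, $c,C>0$ are constants independent of $m$ and $\rho$. We write $W=W_m$, $\nabla_j=\nabla_{\xi_j}$ and $L=\log(1/\varepsilon)$.

## 2. Two vector fields

By (F1),
$$1+G(x,y)\asymp1+\log^+\frac{d_y}{|x-y|}. \tag{2.1}$$

**Lemma 4.** *For $k,l\ge0$,*
$$|\nabla_x^kG|\le C_k\,d_y|x-y|^{-1-k}, \tag{2.2}$$
$$|\nabla_xR|\le\frac C{d_x+d_y},\qquad R(y,y)=8\log d_y+O(1),\qquad|\nabla_x^k\nabla_y^lR|\le C_{k,l}\,d_x^{-k-2}d_y^{-l}. \tag{2.3}$$

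*Proof.* Since $d_x\le d_y+|x-y|$, (F1) gives (2.2) for $k=0$. For $k\geq1$, apply scaled interior and boundary Schauder estimates on $B(x,|x-y|/2)\cap\Omega$, first to the harmonic function $\Delta_xG$ and then to $G$.

A biharmonic function $w$ on a bounded domain $D$ satisfies
$$\sup_D|w|\le\sup_{\partial D}|w|+(\operatorname{diam}D)^2\sup_{\partial D}|\Delta w|.$$
For $|x-y|\ge d_y/2$, the first bound in (2.3) follows from (2.2). The displayed inequality on $B(y,d_y/2)$, applied to $\nabla_xR(\cdot,y)$ and to $R(\cdot,y)-8\log d_y$, completes the first two bounds. Applied on $\Omega$ to $\nabla_x^kR(x,\cdot)$, whose Navier data are explicit, it gives the third bound for $l=0$. Interior estimates give the case $l>0$. ∎

For a vector field $Y$ set
$$K_Y(x,y)=Y(x)\cdot\nabla_xG(x,y)+Y(y)\cdot\nabla_yG(x,y),\qquad\omega(x,y)=\frac{d_x+d_y}{(|x-y|+d_x+d_y)^2}.$$
Fix a smooth field $Y_0$ on $\bar\Omega$ equal to $(1+Ad)\nabla d$ near $\partial\Omega$. Take $A$ so large that $\operatorname{div}Y_0+Y_0\cdot\nabla h\ge0$ on $\partial\Omega$. Then
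$$\operatorname{div}Y_0+Y_0\cdot\nabla h\ge-Cd_x\quad\text{in }\Omega. \tag{2.4}$$
For $a\in\Omega$ and $0<t\le d_a/4$, let
$$P(x)=P_{a,t}(x)=\frac{x-a}{\max(t,|x-a|)}.$$

**Lemma 5.** *For $x\ne y$,*
$$K_{Y_0}\ge c\,\omega-Cd_xd_y,\qquad K_P\le-\frac8t\,\mathbf 1_{\bar B(a,t)}(x)\mathbf 1_{\bar B(a,t)}(y)+C\omega .$$

*Proof.* For the first inequality assume $d_x\le d_y$. We choose a small $\eta$, and then a small $\tau$.

*Case 1: $d_x\le\eta|x-y|$.* Use Taylor's formula on the normal segment from $\partial\Omega$ to $x$. By (F1) and (2.2), there is a fixed small $\eta_1$ such that $d_x\le\eta_1|x-y|$ implies
$$\nabla d(x)\cdot\nabla_xG\ge\frac G{d_x}-\frac{Cd_xd_y}{|x-y|^3}\ge\frac{c\,d_y}{|x-y|^2}.$$
The same implication holds with $x$ and $y$ exchanged. So the second term of $K_{Y_0}$ is nonnegative if $d_y\le\eta_1|x-y|$. Otherwise its modulus is at most $Cd_x|x-y|^{-2}\le C(\eta/\eta_1)d_y|x-y|^{-2}$. For small $\eta$ we get $K_{Y_0}\ge c\,\omega$.

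*Case 2: $|x-y|\le d_x/\eta$ and $d_x\le\tau$.* We claim that $K_{Y_0}\ge c/d_x\ge c\,\omega$ if $c$ and $\tau$ are small. Otherwise there are such pairs $x_n,y_n$ with $d_{x_n}\to0$ and $\limsup d_{x_n}K_{Y_0}(x_n,y_n)\le0$.

Dilate by $1/d_{x_n}$ and apply a rigid motion. Along a subsequence, the domains converge to $\{x_4>0\}$ and the points converge to interior points $x,y$, possibly equal. The bounds (2.2) and the first two bounds of (2.3) are scale invariant. Hence the Green functions converge to a Navier Green function of the half-space which tends to zero at infinity together with its Laplacian.

By the maximum principle the limit is $8\log(|x-\bar y|/|x-y|)$, where $\bar y$ is the reflection of $y$. The regular parts converge locally in $C^1$. The singular part $-8\log|x-y|$ contributes only $O(1)$ to $K_{Y_0}$, because $Y_0$ is Lipschitz. Therefore
$$d_{x_n}K_{Y_0}(x_n,y_n)\to\frac{16(x_4+y_4)}{|x-\bar y|^2}>0,$$
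a contradiction.

*Case 3: $d_x\ge\tau$.* Here $K_{Y_0}$ and $\omega$ are bounded and $d_xd_y\ge\tau^2$. This proves the first inequality.

For the second, note that $tP$ is, up to a translation, the nearest point projection onto a ball. Hence $|P|\le1$ and
$$Q(x,y):=\frac{(P(x)-P(y))\cdot(x-y)}{|x-y|^2}\ge0,\qquad Q=\frac1t\ \text{ on }\bar B(a,t)^2.$$
If $|x-y|\le\min(d_x,d_y)$, which holds on $\bar B(a,t)^2$, then $K_P=-8Q+O(\omega)$ by (2.3). Otherwise $|K_P|\le C\omega$ by (2.2). ∎

Letting $y\to x$ in Lemma 5 gives $2Y_0(x)\cdot(\nabla_xR)(x,x)\ge c\,\omega(x,x)-C$, where $\omega(x,x)=1/(2d_x)$. Therefore
$$\sum_jY_0(\xi_j)\cdot\nabla_jW\ge c\sum_{i,j}\omega(\xi_i,\xi_j)-Cm^2. \tag{2.5}$$

**Lemma 6.** *If $|\nabla W(\xi)|\le2$, then for all $j$*
$$d_{\xi_j}\ge cm^{-2},\qquad\min_{i\neq j}|\xi_i-\xi_j|\ge cm^{-2},\qquad\sum_{i:\,i\ne j}G(\xi_i,\xi_j)\le Cm,\qquad |E_j|\le Cm .$$

*Proof.* By (2.5), $\sum_{i,j}\omega(\xi_i,\xi_j)\le Cm^2$. This gives the first bound.

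Let $n(t)$ be the number of $i\ne j$ with $|\xi_i-\xi_j|\le t$, where $t\le d_{\xi_j}/4$. With $P=P_{\xi_j,t}$, Lemma 5 and (2.3) give
$$-2\sqrt m\le\sum_iP(\xi_i)\cdot\nabla_iW\le-\frac8t\,n(t)(n(t)+1)+Cm^2.$$
Hence $n(t)\le Cm\sqrt t$, which gives the second bound. By (2.1),
$$\sum_{i:\,i\ne j}G(\xi_i,\xi_j)\le Cm+C\int_0^{d_{\xi_j}/4}n(t)\frac{dt}t\le Cm.$$
The bound on $E_j$ now follows from (2.3). ∎

## 3. A reduction that is uniform in $m$

We use a Lyapunov–Schmidt reduction, as in [CMM], with a splitting into inner and outer problems in the spirit of [BDOP]. Our unknowns are rescaled densities. With this choice, differentiation in $\xi$ costs no factor $\varepsilon^{-1}$.

### 3.1 The model operator

Let $\mathcal X$ be the space of continuous $f$ on $\mathbb R^4$ with $\|f\|=\sup\langle z\rangle^6|f|<\infty$, and let $\mathcal X_0=\{f\in\mathcal X:\int zf=0\}$. Put
$$\mathcal Nf=-8\log|\cdot|*f,\qquad\mathcal Lf=f-b\,\mathcal Nf .$$
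We have $|\mathcal Nf|\le C\|f\|\log(2+|z|)$ and $|\nabla\mathcal Nf|\le C\|f\|$. So $\mathcal L$ is a compact perturbation of the identity on $\mathcal X$.

Fix $\zeta\in C_c^\infty(B(0,1);\mathbb R^4)$ of the form $z\zeta_0(|z|)$, with $\int\zeta_kZ_k=1$ for $1\le k\le4$.

**Lemma 7.** *We have $\mathcal L(bZ_0)=-b$, $\int bZ_0=0$, $\ker\mathcal L=\operatorname{span}(bZ_1,\dots,bZ_4)$, and*
$$\int Z_0\,\mathcal Lf=-\int f,\qquad\int Z_k\,\mathcal Lf=0\quad(1\le k\le4). \tag{3.1}$$
*The map $(f,\gamma)\mapsto\mathcal Lf-\gamma\cdot\zeta$ is an isomorphism $\mathcal X_0\times\mathbb R^4\to\mathcal X$.*

*Proof.* We have $\mathcal Nb=-4\log(1+|z|^2)$, since the difference is biharmonic and vanishes at infinity. Differentiating this identity under translations and dilations gives $\mathcal N(bZ_k)=Z_k$ for $k\geq1$, and $\mathcal N(bZ_0)=Z_0+1$. Differentiating $\int b=1$ gives $\int bZ_0=0$. The symmetry of $\mathcal N$ now gives (3.1).

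If $\mathcal Lf=0$, then $\int f=0$, so $\mathcal Nf\to0$ at infinity. By (F3), $\mathcal Nf\in\operatorname{span}(Z_1,\dots,Z_4)$. This identifies the kernel, and $\mathcal X_0$ is a complement of it. By the Fredholm alternative, the range is the annihilator of $Z_1,\dots,Z_4$. The $\zeta_k$ span a complement of the range. ∎

### 3.2 The projected problem

Let $\theta>0$ be small, and put $T=\varepsilon^{-\theta}$ and $r=T^{-2}$. For $1\le m\le\log T$ define
$$\mathcal O=\Big\{\xi:\ d_{\xi_j}>\tfrac1T,\ \ \min_{i\ne j}|\xi_i-\xi_j|>\tfrac1T,\ \ \sum_{i:\,i\ne j}G(\xi_i,\xi_j)<\log T\ \text{ for all }j\Big\}.$$

We write $O^*(a)$ for a quantity bounded by $T^Ka$ when $\varepsilon$ is small, where $K$ is independent of $\theta$, $m$ and $\varepsilon$. Constants and powers of $m$ or $L$ are $O^*(1)$. Only finitely many $K$ occur in the paper, and we fix $\theta$ so that $K\theta<1/4$ for all of them.

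By Lemma 4, on $\mathcal O$ we have $\delta_j^{\pm1}=O^*(\varepsilon^{\pm1})$. Derivatives of $W$ and $E_j$ of any fixed order are $O^*(1)$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$x_j(z)=\xi_j+\delta_jz,\qquad\chi_j(z)=\chi\Big(\frac{\delta_j|z|}r\Big),\qquad\tilde\chi_j(z)=\chi\Big(\frac{\delta_j|z|}{2r}\Big),\qquad\chi_0(x)=1-\sum_j\chi\Big(\frac{|x-\xi_j|}r\Big).$$
For $f=(f_0,f_1,\dots,f_m)\in C(\bar\Omega)\times\mathcal X_0^m$, with the maximum of the norms, set
$$\nu_j=\tilde\chi_j(b+f_j),\qquad u=Gf_0+\sum_j\int G(\cdot,x_j(w))\,\nu_j(w)\,dw .$$
We solve the following system for $f$ and $\gamma\in(\mathbb R^4)^m$:
$$f_0=\chi_0\lambda e^{h+u},\qquad b+f_j=\chi_j\,\delta_j^4\lambda e^{(h+u)\circ x_j}+\gamma_j\cdot\zeta. \tag{3.2}$$
At a solution, $\tilde\chi_j=1$ on the support of $b+f_j$. So $u$ has zero Navier data and satisfies
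$$\frac{\Delta^2u}{64\pi^2}=\lambda e^{h+u}+\sum_j\delta_j^{-4}\,\gamma_j\cdot\zeta\Big(\frac{x-\xi_j}{\delta_j}\Big). \tag{3.3}$$

**Proposition 8.** *For small $\varepsilon$ and all $\xi\in\mathcal O$, system (3.2) has a unique solution with $\|f\|\le\varepsilon^{1/2}$. It satisfies $f=O^*(\varepsilon)$. There is an $S_m$-invariant $\widehat W\in C^2(\mathcal O)$ with $\|\widehat W-W\|_{C^2}=O^*(\varepsilon)$, such that $\nabla\widehat W(\xi)=0$ if and only if $\gamma(\xi)=0$.*

We denote the corresponding function $u$ by $u_\xi$.

*Proof.* **Step 1: the inner equations.** On $\operatorname{supp}\chi_j$ write $\delta_j^4\lambda e^{(h+u)\circ x_j}=be^{\Psi_j}$. Put $H_{jj}=R$, and $H_{ji}=G$ for $i\neq j$. The definition of $\delta_j$ gives exactly
$$\begin{aligned}\Psi_j(z)={}&\mathcal N(\nu_j-b)(z)-8\log\delta_j\Big(\int\nu_j-1\Big)+(h+Gf_0)(x_j(z))-E_j\\&+\sum_i\int H_{ji}(x_j(z),x_i(w))\,\nu_i(w)\,dw .\end{aligned}$$
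This is affine in $f$. Write $\Psi_j=\psi_j+\Phi_j+e_j$, where $\psi_j$ is the value at $f=0$ and
$$\Phi_j=\mathcal Nf_j-8\log\delta_j\int f_j+\sum_{i=1}^mH_{ji}(\xi_j,\xi_i)\int f_i+Gf_0(\xi_j).$$

We use three observations:

* For $g\in\mathcal X$, the integral of $(1-\tilde\chi_j)g$ and its potential on $\operatorname{supp}\chi_j$ are $O^*(\varepsilon^2)\|g\|$.
* The function $\tilde\chi_ib$ has zero first moments and bounded second moments, and $\int|w||f_i|\le C\|f_i\|$.
* $\|Gf_0\|_{C^3}\le C\|f_0\|_\infty$.

Taylor expansion, first in $w$ and then in $z$, gives on $\operatorname{supp}\chi_j$
$$\begin{aligned}\psi_j&=h(x_j(z))+\sum_iH_{ji}(x_j(z),\xi_i)-E_j+O^*(\varepsilon^2)\\&=\tfrac12\delta_j\nabla_jW\cdot z+O^*(\varepsilon^2\langle z\rangle^2),\\ e_j&=O^*(\varepsilon\langle z\rangle)\|f\|.\end{aligned} \tag{3.4}$$
These estimates persist under two $\xi$-derivatives at fixed $z$ and $f$. Indeed, such derivatives never fall on $f_i$ for $i\geq1$. Derivatives of $\log\delta_i$ and of the cutoffs are $O^*(1)$, so the Taylor remainders keep their form.

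The gradient of $h+\sum_iH_{ji}(\cdot,\xi_i)$ on $B(\xi_j,2r)$ is at most $CmT\le C/r$. So the first line of (3.4) gives $|\psi_j|\le C$. Hence $|\Psi_j|\le C$ when $\|f\|\le\varepsilon^{1/2}$.

**Step 2: the outer equation.** For $x\in\operatorname{supp}\chi_0$, split the integrals defining $u(x)$ at $\delta_j|w|=r/2$. On the inner part the kernel is smooth, with derivatives $O^*(1)$. On the outer part the density in the original variable is $O^*(\varepsilon^2)$, and $\nabla_y^kG(x,\cdot)$ is integrable for $k\le2$ by (2.2). Thus
$$u(x)=\sum_jG(x,\xi_j)+O^*(\varepsilon+\|f\|),$$
and the derivatives of $u(x)$ in $f$, and up to order two in $\xi$, are $O^*(1)$.

If $\xi_j$ is the centre nearest to $x$, then $|x-\xi_i|\ge|\xi_j-\xi_i|/2$ for all $i$. By (2.1) and the definition of $\mathcal O$, it follows that $\sum_iG(x,\xi_i)\le C\log T$. So $\mathcal R_0:=\chi_0\lambda e^{h+u}$ is $O^*(\varepsilon^4)$, together with these derivatives.

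**Step 3: solving the system.** Put $\mathcal R_j=\chi_jbe^{\Psi_j}-b(1+\Phi_j)$. Then (3.2) reads $\mathcal A(f,\gamma)=\mathcal R(f)$, where
$$\mathcal A(f,\gamma)=\big(f_0,\ (f_j-b\Phi_j-\gamma_j\cdot\zeta)_{j}\big).$$
Since $b\langle z\rangle^2\in\mathcal X$, Steps 1 and 2 give, for $\|f\|\le\varepsilon^{1/2}$ and with two $\xi$-derivatives,
$$\begin{gathered}\mathcal R_j(0)=\tfrac12\delta_j(\nabla_jW\cdot z)\,b+O^*(\varepsilon^2)\ \text{ in }\mathcal X,\\ D_f\mathcal R(0)=O^*(\varepsilon),\qquad D_f^k\mathcal R=O^*(1)\quad(2\le k\le4).\end{gathered} \tag{3.5}$$

The operator $\mathcal A$ is triangular. To solve $\mathcal A(f,\gamma)=g$, we must take $f_0=g_0$, and integration against $Z_0$ forces $\int f_j=-\int g_jZ_0$. This determines the constants $\Phi_j-\mathcal Nf_j$. There remain $m$ uncoupled equations, which Lemma 7 solves uniquely. By (3.1), their solutions do have the prescribed integrals. Hence $\|\mathcal A^{-1}\|=O^*(1)$. The first two $\xi$-derivatives of $\mathcal A$ are also $O^*(1)$.

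By (3.5), the $f$-component of $\mathcal A^{-1}\mathcal R$ is a contraction of the ball $\|f\|\le\varepsilon^{1/2}$. Its fixed point is $O^*(\varepsilon)$ and is $C^2$ in $\xi$. Differentiating the equation shows that its first two derivatives are also $O^*(\varepsilon)$. Consequently $\mathcal R(f)-\mathcal R(0)=O^*(\varepsilon^2)$, with two derivatives.

Now integrate the $j$-th equation against $Z_k$. Since $\partial_kb=-8bZ_k$, we have $\int z_kZ_kb=\frac18$. Therefore
$$\gamma_j/\delta_j=-\tfrac1{16}\nabla_jW+O^*(\varepsilon)\quad\text{in }C^2(\mathcal O). \tag{3.6}$$

**Step 4: the reduced function.** Let
$$J(u)=\frac1{128\pi^2}\int(\Delta u)^2-\lambda\int e^{h+u}.$$
The map $\xi\mapsto u_\xi$ is $C^1$ into $C(\bar\Omega)$, and hence into $H^2$ by (3.3). On $\operatorname{supp}\chi_j$, with two $\xi$-derivatives,
$$v_j:=u_\xi\circ x_j=\mathcal Nb+8L-E_j-h(\xi_j)+O^*(\varepsilon\langle z\rangle). \tag{3.7}$$
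Since $\int\zeta=0$, we have $\lambda\int e^{h+u_\xi}=m+O^*(\varepsilon)$. Since $\sum_j(E_j+h(\xi_j))=W$, we get
$$J(u_\xi)=\tfrac12\sum_j\int v_j\nu_j-m+O^*(\varepsilon)=\kappa-\tfrac12W+O^*(\varepsilon),$$
where $\kappa=m(4L-1+\frac12\int b\,\mathcal Nb)$. Define $\widehat W=2\kappa-2J(u_\xi)$. It is $S_m$-invariant by uniqueness.

Let $\partial$ be the derivative in one coordinate of $\xi$. By (3.3) and the chain rule,
$$\partial J(u_\xi)=\sum_j\int(\gamma_j\cdot\zeta)\big(\partial v_j-\delta_j^{-1}\nabla_zv_j\cdot(\partial\xi_j+z\,\partial\delta_j)\big)\,dz .$$
Insert (3.7), integrating by parts in $z$ in the error term. Since $\partial_k\mathcal Nb=-8Z_k$, we obtain
$$\nabla_\xi J(u_\xi)=(8I+\mathcal E)\,(\gamma_j/\delta_j)_j,\qquad\|\mathcal E\|_{C^1}=O^*(\varepsilon).$$
The matrix $8I+\mathcal E$ is invertible, so $\nabla\widehat W=0$ if and only if $\gamma=0$. By (3.6), $\nabla\widehat W-\nabla W=O^*(\varepsilon)$ in $C^1$. ∎

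### 3.3 The map in Theorem 1

Let $m\le c_0\log(1/\rho)$, with $c_0$ small in terms of $\theta$. By Lemma 6, $\{|\nabla W|\le2\}$ is a compact subset of $\mathcal O$. Define on $F_m(\Omega)$
$$W_{m,\rho}=W+\chi(|\nabla W|)\,(\widehat W-W).$$
Then $\|W_{m,\rho}-W\|_{C^2}=O^*(\varepsilon)\le\rho^{1/2}$. All critical points of $W_{m,\rho}$ and of $\widehat W$ lie in $\{|\nabla W|<1\}$, where the two functions agree. So they have the same critical points, and at each of them $u_\xi$ solves (1.1).

With $z=(x-\xi_j)/\delta_j$, we have uniformly in $x\in\Omega$
$$\begin{aligned}\int G(x,x_j(w))\nu_j\,dw&=\mathcal N\nu_j(z)-8\log\delta_j\int\nu_j+\int R(x,x_j(w))\nu_j\,dw\\&=-4\log(\delta_j^2+|x-\xi_j|^2)+R(x,\xi_j)+O^*(\varepsilon).\end{aligned}$$
Together with Lemma 6 and $M(u_\xi)=m+O^*(\varepsilon)$, this proves Theorem 1(c).

For injectivity, associate to a solution the map
$$\Gamma(y)=\int(x-y)\,\chi(|x-y|/r)\,\mu(x)\,dx .$$
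If $\mu$ has mass $1+o(1)$ in $B(p,r/2)$ and mass $o(1)$ in $B(p,3r)\setminus B(p,r/2)$, then
$$D\Gamma=-I+o(1)\quad\text{on }B(p,r/2). \tag{3.8}$$
Suppose $u_\xi=u_{\xi'}$. Each ball $B(\xi_j,\varepsilon^{1/2})$ has mass $1+o(1)$, and the rest of $\Omega$ has mass $o(1)$. So after a permutation $|\xi_j-\xi_j'|\le2\varepsilon^{1/2}$. The condition $f_j\in\mathcal X_0$ says that $\Gamma(\xi_j)=0$, and likewise $\Gamma(\xi_j')=0$. By (3.8), $\xi=\xi'$.

It remains to prove Theorem 1(a) and surjectivity.

## 4. Arbitrary solutions

### 4.1 The mass bound

Let $u$ solve (1.1), and write $d\mu=\mu\,dx$. Multiply $\nabla\mu=\mu\nabla(h+G\mu)$ by a Lipschitz field $Y$, integrate, and symmetrise in $x,y$. (This symmetrisation is familiar from planar mean field and chemotaxis equations; see [S].) With $n$ the outer normal, we get
$$\frac12\iint K_Y\,d\mu\,d\mu+\int(\operatorname{div}Y+Y\cdot\nabla h)\,d\mu=\lambda\int_{\partial\Omega}V\,Y\cdot n. \tag{4.1}$$
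For $Y=Y_0$ the right side is negative. Put $M_1=\int d_x\,d\mu$ and $\bar M=1+M$. Lemma 5 and (2.4) give
$$\iint\omega\,d\mu\,d\mu\le C(M_1^2+M_1)\le C\bar M^2. \tag{4.2}$$
Since $\omega\ge c(d_x+d_y)$, the left side is at least $cMM_1$. Hence $M\le C(M_1+1)$.

Let $\varphi\ge c\,d_x$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$ and $\int\varphi=1$. By Jensen's inequality,
$$\lambda_1^2\int u\varphi=64\pi^2\int\varphi\,d\mu\ge c\rho^4\exp\int u\varphi .$$
So $\int u\varphi\le CL$, and then $M_1\le CL$. This proves $M\le C_0\log(1/\rho)$.

### 4.2 Local mass

For $a\in\Omega$ put
$$N_a(t)=\mu(B(a,t)),\qquad I_a(t)=\int\min\Big(1,\frac t{|x-a|}\Big)d\mu=t\int_t^\infty N_a(s)\frac{ds}{s^2}.$$

**Lemma 9.** *Let $\varepsilon$ be small and $\bar M\le L$. For every $a\in\Omega$,*
$$N_a(t)\le I_a(t)\le C\big(1+\bar M\sqrt{t/d_a}\big)\qquad(t>0), \tag{4.3}$$
$$N_a(d_aL^{-3})\le1+C/\log L, \tag{4.4}$$
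$$\Big|\nabla\log\mu(a)+8\int_{B(a,t)}\frac{a-y}{|a-y|^2}\,d\mu(y)\Big|\le\frac Ct\qquad(0<t\le d_aL^{-2}). \tag{4.5}$$
*If moreover $d_x^4\mu(x)\le L^{29}$ on $B(a,d_aL^{-8})$, then $0\le u(a)\le C(\bar M+\log L)$.*

*Proof.* Drop the index $a$ from $N$ and $I$. We have $I=N+tI'$ and $\int\operatorname{div}P_{a,t}\,d\mu=4N/t+3I'$. So (4.1) with $Y=P_{a,t}$, Lemma 5 and (4.2) give
$$N^2\le N+\tfrac34tI'+C\bar M^2t\qquad(t\le d_a/4). \tag{4.6}$$

Let $g(t)=1+\bar M\sqrt{t/d_a}$ and $A=\sup_tN/g<\infty$. Then $I\le2Ag$. For $t\le d_a/4$, (4.6) gives $N^2\le(2A+C)g^2$. For larger $t$ we have $N\le M\le2g$. So $A^2\le2A+C$, which proves (4.3).

Let $N_*=N(d_aL^{-3})$, and suppose $N_*\ge1$. Integrate (4.6) against $dt/t$ over $[d_aL^{-3},d_aL^{-2}]$. This gives
$$(N_*^2-N_*)\log L\le I(d_aL^{-2})+C\le C,$$
which proves (4.4).

By (2.3), the left side of (4.5) is at most $8I(t)/t+C\bar M/d_a\le C/t$.

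Finally, (2.1) gives $u(a)\le CM+C\int_0^{d_a}N(t)\,dt/t$. Use $N(t)\le CL^{29}(t/d_a)^4$ for $t\le d_aL^{-8}$, and (4.3) for larger $t$. ∎

Estimate (4.4) will exclude both clusters of bubbles and mass in the necks.

From now on we consider any sequence of solutions with $\varepsilon\to0$ and $M\le c_1L$, where $c_1$ is small in terms of $\theta$. We omit the index of the sequence.

**Lemma 10.** *Suppose $t\le d_aL^{-3}$ and $t^4\mu(a)\to\infty$. Along a subsequence there are critical points $p$ of $\mu$ such that, with $s=(b(0)/\mu(p))^{1/4}$,*
$$|p-a|+s=o(t),\qquad s^4\mu(p+s\,\cdot)\to b\ \text{ locally uniformly},\qquad d_p\ge cL^{-2}.$$

*Proof.* Choose $t'=o(t)$ with $t'^4\mu(a)\to\infty$. Let $a'$ maximise $(t'-|x-a|)^4\mu(x)$ on $\bar B(a,t')$. Put $s'=\mu(a')^{-1/4}$ and $\nu=s'^4\mu(a'+s'\,\cdot)$. Then $\nu(0)=1$, and $\nu\le16$ on balls whose radii tend to infinity.

By (4.5), for each fixed $A$, locally uniformly in $z$,
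$$\Big|\nabla\log\nu(z)+8\int_{B(z,A)}\frac{z-w}{|z-w|^2}\,\nu(w)\,dw\Big|\le\frac CA .$$
So a subsequence of $\log\nu$ converges locally uniformly. The limit density $\nu_\infty$ is bounded, and it is integrable by (4.3). Letting $A\to\infty$ gives
$$\nabla\log\nu_\infty(z)=-8\int\frac{z-w}{|z-w|^2}\,\nu_\infty(w)\,dw.$$
This gradient is bounded, and $\Delta^2\log\nu_\infty=64\pi^2\nu_\infty$. By (F2), $\nu_\infty$ is a translate and dilate of $b$. Take for $p$ a local maximum point of $\mu$ whose rescaled position converges to the centre of $\nu_\infty$.

The ball $B(p,d_p/2)$ has mass at least $\frac12$, and $\omega\ge c/d_p$ on it. So (4.2) gives $d_p\ge cL^{-2}$. ∎

### 4.3 Classification

**Proposition 11.** *Far enough along the sequence, either $\|u\|_\infty\le1$, or $u=u_\xi$ for some $1\le m\le\log T$ and some $\xi\in\mathcal O$ with $\gamma(\xi)=0$.*

*Proof.* **Step 1: the peaks.** Let $S=\{a:d_a^4\mu(a)\ge L^{29}\}$. Lemma 10 applies to points of $S$ with $t=d_aL^{-7}$. It applies to every choice of such points along every subsequence, so its conclusions hold uniformly on $S$.

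Among the resulting points $p$, choose a maximal family $p_1,\dots,p_m$, possibly empty, with mutual distances at least $L^{-6}$. Let $s_j$ be their scales. Then $S\subset\bigcup_jB(p_j,2L^{-6})$. Each ball $B(p_j,L^{-7})$ has mass at least $1-o(1)$, so $m\le2M$.

By (4.4) and $d_{p_j}\ge cL^{-2}$, we have $|p_i-p_j|\ge cL^{-5}$ for $i\neq j$, and
$$\mu\big(B(p_j,cL^{-5})\setminus B(p_j,t)\big)\to0\quad\text{whenever }t/s_j\to\infty. \tag{4.7}$$
By the last assertion of Lemma 9,
$$0\le u\le C(\bar M+\log L)\quad\text{outside }\textstyle\bigcup_jB(p_j,3L^{-6}). \tag{4.8}$$
If $m=0$, then $\mu\le\varepsilon^3$ everywhere and $\|u\|_\infty\le1$. So assume $m\ge1$. The index $j$ below may vary along the sequence, so all estimates are uniform in $j$.

**Step 2: decay.** Let $\ell=|x-p_j|\le4L^{-6}$, with $\ell/s_j\to\infty$. Then $\ell^4\mu$ is bounded on $B(x,\ell/2)$. Otherwise Lemma 10 would produce a second bubble, contradicting (4.7).

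By (4.7), the measure $\mu$, rescaled by $\ell$ about $p_j$, converges on bounded sets to the unit Dirac mass at $0$. Apply (4.5) at $x$ with $t=A\ell$, and then let $A\to\infty$. We obtain
$$(x-p_j)\cdot\nabla\log\mu(x)\to-8.$$
Integration along rays gives, for each fixed $\eta>0$ and far enough along the sequence,
$$C_\eta^{-1}\langle z\rangle^{-8-\eta}\le s_j^4\mu(p_j+s_jz)\le C_\eta\langle z\rangle^{-8+\eta}\qquad(s_j|z|\le4L^{-6}). \tag{4.9}$$

Compare (4.8) and (4.9) at a point $x$ with $|x-p_j|=4L^{-6}$. This yields $|\log(s_j/\varepsilon)|\le CM+o(L)$. At the same point, (2.1) gives
$$\sum_{i:\,i\ne j}G(p_i,p_j)\le C(m+u(x))\le CM+o(L).$$
We now fix $c_1$ so small that
$$T^{-1}\le s_j/\varepsilon\le T,\qquad m\le\log T,\qquad\sum_{i:\,i\ne j}G(p_i,p_j)\le\tfrac12\log T,$$
and that the right side of (4.8) is at most $\log T$. Then $(p_1,\dots,p_m)\in\mathcal O$. By (4.8) and (4.9) with $\eta=1$,
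$$\mu=O^*(\varepsilon^3)\quad\text{outside }\textstyle\bigcup_jB(p_j,r/2). \tag{4.10}$$

**Step 3: a rate of convergence.** Fix $j$, write $p=p_j$ and $s=s_j$, and put
$$\hat\chi(z)=\chi(s|z|/r),\qquad b+g=\hat\chi\,s^4\mu(p+s\,\cdot),\qquad\phi=\mathcal Ng-\mathcal Ng(0).$$
By (4.9) and local uniform convergence, $\|g\|\to0$. The Green representation and $s^4\mu(p)=b(0)$ give
$$b+g=\hat\chi\,b\,e^{\phi+\psi},\qquad\psi(0)=0 .$$
Here $\psi$ collects $h$, the regular part of $G\mu$, and the logarithmic potential of the part of $\mu$ that was cut off.

That part has density at most $1$ on $B(p,4L^{-6})$ by (4.10), and it has mass at most $L$. With (2.3), this gives $|\nabla\psi|\le CL^7s$ on $\operatorname{supp}\hat\chi$. Hence $|\psi|\le1$ there, and $\hat\chi e^\psi-1=O^*(\varepsilon|z|)$ on $\mathbb R^4$. Since $p$ is a critical point of $\mu$, we also have $\nabla\phi(0)=-\nabla\psi(0)=O^*(\varepsilon)$.

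Now $|\phi|\le C\|g\|\log(2+|z|)$, so $e^{|\phi|}\le C\langle z\rangle^{1/2}$. The identity
$$g-b\phi=b(e^\phi-1-\phi)+be^\phi(\hat\chi e^\psi-1)$$
therefore gives
$$\|g-b\phi\|+|\nabla\phi(0)|\le C\|g\|^2+O^*(\varepsilon). \tag{4.11}$$

The linear map $g\mapsto(g-b\phi,\nabla\phi(0))$ is injective on $\mathcal X$. Indeed, by Lemma 7 an element of its kernel is a combination of $bZ_0,\dots,bZ_4$. It also satisfies $g(0)=0$ and $\nabla g(0)=0$, so it vanishes. The first component of the map is a compact perturbation of the identity, so the map is bounded below. Since $\|g\|\to0$, (4.11) yields
$$\|g\|=O^*(\varepsilon).$$

**Step 4: matching the parameters.** Insert Step 3, for all the peaks, and (4.10) into $u=G\mu$. This gives
$$h(p_j)+u(p_j)=-8\log s_j+E_j(p_1,\dots,p_m)+O^*(\varepsilon).$$
Since $s_j^{-4}=\varepsilon^4e^{h(p_j)+u(p_j)}$, we get $s_j=\varepsilon e^{E_j(p_1,\dots,p_m)/4}(1+O^*(\varepsilon))$.

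Next, $\Gamma(p_j)=s_j\int zg=O^*(\varepsilon^2)$. By (3.8), $\Gamma$ has a zero $\xi_j=p_j+O^*(\varepsilon^2)$. Then $\xi\in\mathcal O$ and $\delta_j(\xi)=s_j(1+O^*(\varepsilon))$.

For this $\xi$ define $f_0=\chi_0\mu$ and $f_j=\chi_j\delta_j^4\,\mu\circ x_j-b$. We have $f_j\in\mathcal X_0$ because $\Gamma(\xi_j)=0$. The rescaled coordinates differ from those of Step 3 by a translation and a dilation of size $O^*(\varepsilon)$. The cutoff changes by $O^*(\varepsilon^2)$. By Step 3, (4.9) and (4.10), it follows that $\|f\|=O^*(\varepsilon)\le\varepsilon^{1/2}$.

By construction, $(f,0)$ solves (3.2). The uniqueness in Proposition 8 gives $u=u_\xi$ and $\gamma(\xi)=0$. ∎

**End of the proof of Theorem 1.** The sequence was arbitrary, so the alternative in Proposition 11 holds for all small $\rho$ and all solutions with $M\le c_1L$. Take $c_0\le c_1/2$.

For small $\rho$, the map $u\mapsto G(\lambda e^{h+u})$ is a contraction of the unit ball of $C(\bar\Omega)$. So exactly one solution has $\|u\|_\infty\le1$, and its mass is $o(1)$. A solution $u_\xi$ with $m'$ centres has mass $m'+o(1)$. This proves the second assertion of (a) and the surjectivity in (b). ∎

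**Proof of Corollary 2.** By Lemmas 4 and 6, $|D^3W|\le L^C$ on $B=\bar B(\xi^*,\rho^{1/4})$. Let $H=D^2W(\xi^*)$. After decreasing $\rho_0$, independently of $m$ and $\xi^*$, we have
$$\sup_B\|D^2W_{m,\rho}-H\|\le L^C\rho^{1/4}+\rho^{1/2}\le\tfrac12\rho^{1/5}\le\tfrac\sigma2,$$
$$|H^{-1}\nabla W_{m,\rho}(\xi^*)|\le\rho^{3/10}\le\tfrac12\rho^{1/4}.$$
So $\xi\mapsto\xi-H^{-1}\nabla W_{m,\rho}(\xi)$ is a contraction of $B$, and $B$ contains exactly one critical point.

The convergence follows from Theorem 1(c) and elliptic regularity. For fixed $\xi^*$ and small $\rho$, the same contraction argument works on a small ball independent of $\rho$. Together with Theorem 1(b) and (c), this gives the last assertion. ∎

## 5. Proof of Theorem 3

Fix $m$ and $\rho$, and write $\mathcal W=W_{m,\rho}$. By Theorem 1 we must count the critical $S_m$-orbits of $\mathcal W$. For a space $X$, let $\mathcal D_m\subset X^m$ be the set of tuples with two equal entries.

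### 5.1 A semiflow

By (2.5), there is a small $\tau>0$ such that the field $v_0=(Y_0(\xi_j))_j$ satisfies $v_0\cdot\nabla\mathcal W>0$ whenever $\min_jd_{\xi_j}\le3\tau$. The compact manifold $X=\{x\in\Omega:d_x\ge\tau\}$ is homotopy equivalent to $\Omega$.

Choose a smooth symmetric function $\beta$ with values in $[0,1]$, equal to $0$ where $\min_jd_{\xi_j}\le2\tau$ and to $1$ where $\min_jd_{\xi_j}\ge3\tau$. The field $v=\beta\nabla\mathcal W+(1-\beta)v_0$ points into $X^m$ along the boundary. It satisfies $v\cdot\nabla\mathcal W>0$ except at critical points.

Set $\mathcal W=+\infty$ on $\mathcal D_m$. The sets $U_a=\{\mathcal W>a\}\subset X^m$ form a neighbourhood basis of $\mathcal D_m$. The critical set is compact, and $\mathcal D_m$ is a subcomplex of an invariant triangulation. So we can fix $a$, above all critical values, such that $U_a$ lies in a neighbourhood which deformation retracts equivariantly onto $\mathcal D_m$.

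Multiply $v$ by a cutoff function of $\mathcal W$ which equals $1$ below $a+1$ and $0$ above $a+2$. We obtain an equivariant semiflow $\phi^t$ on $X^m$ that fixes $\mathcal D_m$. Along it $\mathcal W$ is nondecreasing, and it is strictly increasing at noncritical points outside $U_a$.

### 5.2 Proof of (a)

Let $\tilde X$ be the universal cover of $X$, with deck group $\pi$. Let $\tilde{\mathcal D}_m\subset\tilde X^m$ be the preimage of $\mathcal D_m$, and put
$$A^m_k=H_k(\tilde X^m,\tilde{\mathcal D}_m;\mathbb Z).$$

Suppose $\mathcal W$ has no critical point. Then $\phi^t(X^m)\subset U_a$ for large $t$. Lifting this homotopy shows that the map $A^m_*\to H_*(\tilde X^m,\tilde U_a)$ is zero. By the choice of $a$, this map is also injective. Hence $A_*^m=0$.

It therefore suffices to show that $A^m_*\ne0$ for all $m$ when $X$ is not contractible. We use induction, starting from $A^1_0=\mathbb Z$.

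Let $m\ge2$, and let $k$ be the lowest degree with $A^{m-1}_k\ne0$. The set $\tilde{\mathcal D}_m\setminus(\tilde{\mathcal D}_{m-1}\times\tilde X)$ is the disjoint union of the graphs $x_m=gx_i$ ($i<m$, $g\in\pi$) over $\tilde X^{m-1}\setminus\tilde{\mathcal D}_{m-1}$. By excision, the exact sequence of the triple $(\tilde X^m,\tilde{\mathcal D}_m,\tilde{\mathcal D}_{m-1}\times\tilde X)$ contains
$$A^m_{k+1}\longrightarrow\bigoplus_{i<m,\ g\in\pi}A_k^{m-1}\longrightarrow H_k\big((\tilde X^{m-1},\tilde{\mathcal D}_{m-1})\times\tilde X\big).$$
By the Künneth formula and the minimality of $k$, projection identifies the last group with $A_k^{m-1}$. The second arrow then becomes summation. It has a nonzero kernel when $(m-1)|\pi|\ge2$, and in that case $A^m_{k+1}\ne0$.

The only remaining case is $m=2$ and $\pi=1$. Then $H_l(X)\ne0$ for some $l\ge1$, by the Hurewicz and Whitehead theorems. If $0\ne\sigma\in H_l(X)$, the class $\sigma\times[\mathrm{pt}]$ has different images under the two projections. So it does not come from the diagonal, and $A^2_l\ne0$. ∎

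### 5.3 Proof of (b)

Put $n=m-\alpha(m)$ and $k=(q-1)n$. We use Borel equivariant cohomology with coefficients in $\mathbb F_2$. For a compact polyhedron $Y$, let
$$\mathcal H(Y)=H^*_{S_m}(Y^m,\mathcal D_m)=H_c^*(F_m(Y)/S_m).$$
The first description shows that $\mathcal H$ is a homotopy functor with values in $H^*(BS_m)$-modules.

**Step 1: some $w\in H^k(BS_m)$ is nonzero on $F_m(\mathbb R^q)/S_m$.** This is known. We recall the binary tree argument used by Gromov [Gr].

Take $w=w_n^{q-1}$, where $w_n$ is the $n$-th Stiefel–Whitney class of the permutation representation. Label the $m$ points by the leaves of $\alpha(m)$ complete binary trees. These trees have $n$ interior vertices in all.

Attach a unit vector $e_y\in S^{q-1}$ to each interior vertex $y$, and fix widely separated base points for the trees. Displace each leaf from its base point by $\sum\pm4^{-\operatorname{depth}(y)}e_y$. The sum is over the ancestors of the leaf, and the sign records the branch taken. This embeds $(S^{q-1})^n$ in $F_m(\mathbb R^q)$. The product of the automorphism groups of the trees has order $2^n$ and acts freely on the image.

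Over the quotient manifold, the permutation bundle is the sum of a trivial bundle and the rank $n$ bundle $E$ of functions with zero sum on each tree. So $w$ pulls back to the mod 2 Euler class of $E^{\oplus(q-1)}$.

The first $q-1$ coordinates of the displacements define a section of this bundle. It vanishes exactly when every $e_y$ is a pole of $S^{q-1}$, and it does so transversally. These $2^n$ points form one orbit. Hence the Euler class is nonzero.

**Step 2: some $z\in\mathcal H(X)$ has $zw\ne0$.** Choose integral classes in $H_q(X)$ and $H^q(X)$ with pairing $1$. The space $X$ is homotopy equivalent to a complex of dimension at most $3\le q+1$. So the cohomology class is induced by a map $g:X\to S^q$.

Since $q\le3$, the homology class is represented by a map $\iota:\Sigma\to X$ from a closed connected oriented $q$-manifold. The map $g\circ\iota$ has degree one. By Hopf's theorem, it is homotopic to the map that collapses the complement of a disc $\mathbb R^q\subset\Sigma$.

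By Step 1 and Poincaré duality, there is $z_0\in H_c^*(F_m(\mathbb R^q)/S_m)$ such that $z_0w$ is the top class. Extend $z_0$ by zero to $\mathcal H(S^q)$, and put $z=g^*z_0$. Then $\iota^*(zw)$ is the extension by zero of that top class to the manifold $F_m(\Sigma)/S_m$. This is nonzero, so $zw\ne0$.

**Step 3: counting.** We use the Lusternik–Schnirelmann argument. Suppose there are at most $k$ critical orbits, and hence at most $k$ critical values.

The critical points at a level $s$ have an invariant neighbourhood $D$ consisting of disjoint balls that are permuted freely. So $D$ maps equivariantly to $S_m$. By compactness, for some $\eta>0$,
$$\{\mathcal W\ge s-\eta\}\subset D\cup(\phi^1)^{-1}\{\mathcal W\ge s+\eta\}.$$
The semiflow crosses compact intervals of regular values in bounded time. Descending through the critical values, we obtain an invariant open cover
$$X^m=(\phi^t)^{-1}(U_a)\cup D_1\cup\dots\cup D_k,$$
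in which each $D_i$ maps equivariantly to $S_m$.

By the choice of $a$, the class $z$ lifts to $H^*_{S_m}(X^m,U_a)$. Since $\phi^t$ is homotopic to the identity relative to $\mathcal D_m$, it also lifts to $H^*_{S_m}(X^m,(\phi^t)^{-1}U_a)$.

An invariant partition of unity maps $\bigcup_iD_i$ equivariantly to the $k$-fold join of $S_m$, which is a free complex of dimension $k-1$. So $w$ vanishes on $\bigcup_iD_i$, and it lifts to $H^k_{S_m}(X^m,\bigcup_iD_i)$.

The product of the two lifts lies in $H^*_{S_m}(X^m,X^m)=0$. Hence $zw=0$, contradicting Step 2. There are therefore at least $k+1$ critical orbits.

Finally, the sets $\mathcal S_{m,\rho}$ with $m\le c_0\log(1/\rho)$ are disjoint by Theorem 1(c), and $\alpha(m)\le1+\log_2m$. Summing over $m$ gives at least $c\log^2(1/\rho)$ solutions. ∎
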